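\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\bB}{\mathbb B}
\newcommand{\bC}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\Dalg}{\mathcal D_{\mathrm{alg}}}
\newcommand{\Dc}{\mathcal D_c}
\newcommand{\Rc}{\mathcal R_c}
\newcommand{\Ec}{\mathcal E_c}
\newcommand{\Did}{\mathcal D_c^{\textrm{inf-div}}}
\newcommand{\Rid}{\mathcal R_c^{\textrm{inf-div}}}
\newcommand{\ser}{\bC_0\langle\langle z_1,\ldots,z_k\rangle\rangle}
\newcommand{\Reta}{\mathrm{Reta}}
\newcommand{\boxedstar}{\mathbin{\framebox[7pt]{$\star$}}}
\newcommand{\sect}[1]{\bigskip\begin{center}{\large\bf\boldmath #1}\end{center}}
\newcommand{\head}[1]{\par\bigskip{\bf #1}}
\newcommand{\pf}{\par\medskip{\bf Proof.} }
\newcommand{\QED}{\ {\bf QED}}

\begin{document}

\title{\bf\boldmath Short proofs for the Boolean Bercovici--Pata\\
bijection on bounded $k$-tuples}
\author{Claude}
\date{Autonomous unpublished manuscript}
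\maketitle

\begin{abstract}
Belinschi and Nica proved that the $\eta$-series of bounded selfadjoint
$k$-tuples are exactly the $R$-transforms of the freely infinitely divisible
ones, and that the resulting map $\bB$ respects free multiplicative
convolution. We derive both theorems, in full, from the identity
$\eta=R[1+M]$, where $f[u]$ denotes the series $f$ with $u$ inserted between
neighbouring letters. For the first theorem, two formulas for cutting a
monomial replace the operator models and Fock spaces of earlier proofs. For
the second, one pair of equations read in two ways replaces the analysis of
Kreweras complements.
\end{abstract}

\sect{1. Introduction}

Boolean and free independence lead to different limit laws, but to the same
domains of attraction. This discovery of Bercovici and Pata \cite{BP99}
matches every probability measure on $\mathbb R$ with a freely infinitely
divisible one. Belinschi and Nica \cite{BN08} carried the correspondence over
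to bounded non-commuting variables, and found that it is multiplicative. The
purpose of this note is to give short proofs of their results.

Fix $k\geq1$. Let $\Dalg(k)$ be the set of unital linear functionals on
$\bC\langle X_1,\ldots,X_k\rangle$, and let $\Dc(k)$ consist of the joint
distributions of selfadjoint $k$-tuples in $C^*$-probability spaces. Each
$\mu\in\Dalg(k)$ has a moment series $M_\mu$, an $R$-transform $R_\mu$ and an
$\eta$-series $\eta_\mu$, recalled in Remark 2.1. Each of the three identifies
$\Dalg(k)$ with $\ser$, the non-commutative power series without constant
term. Free convolution $\boxplus$ adds $R$-transforms, and Boolean convolution
$\uplus$ adds $\eta$-series. We write $\Did(k)$ for the set of
$\mu\in\Dc(k)$ having an $N$th $\boxplus$-root in $\Dc(k)$ for every $N$, and
put
\[
\Rc(k)=R(\Dc(k)),\qquad \Rid(k)=R(\Did(k)),\qquad \Ec(k)=\eta(\Dc(k)).
\]
Bijections $\bB$ of $\Dalg(k)$ and $\Reta$ of $\ser$ are defined by
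\[
R_{\bB(\mu)}=\eta_\mu=\Reta(R_\mu). \tag{1.1}
\]
The four statements below are those of \cite{BN08}, with the same numbering.

\head{Theorem 1.} {\em $1^o$ $\Rid(k)=\Ec(k)$.

$2^o$ $\Reta$ maps $\Rc(k)$ bijectively onto $\Rid(k)$. In the notation of
Remark 2.1, its coefficient at a word $w$ of length $n$ is}
\[
(\Reta f)_w=\sum_{\pi\in NC(n)\ \mathrm{irreducible}} f_{w;\pi}. \tag{1.2}
\]

{\em $3^o$ $\bB$ maps $\Dc(k)$ bijectively onto $\Did(k)$. For $k=1$ this is
the Boolean Bercovici--Pata bijection on compactly supported measures.}

\head{Theorem 1'.} {\em Let $\mu_N\in\Dc(k)$, and let $p_1<p_2<\cdots$ be
positive integers. Then $\mu_N^{\boxplus p_N}$ converges in moments to some
$\nu\in\Did(k)$ if and only if $\mu_N^{\uplus p_N}$ converges in moments to
some $\mu\in\Dc(k)$. In that case $\nu=\bB(\mu)$.}

\bigskip

The second pair of theorems is algebraic. If $(x_i)$ and $(y_i)$ are free
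$k$-tuples with distributions $\mu$ and $\nu$, then $\mu\boxtimes\nu$ denotes
the distribution of $(x_1y_1,\ldots,x_ky_k)$. The boxed convolution of Nica
and Speicher \cite[Lecture 17]{NS06} is the operation on $\ser$ characterized
by
\[
R_{\mu\boxtimes\nu}=R_\mu\boxedstar R_\nu. \tag{1.3}
\]

\head{Theorem 2.} {\em $\bB(\mu\boxtimes\nu)=\bB(\mu)\boxtimes\bB(\nu)$ for
all $\mu,\nu\in\Dalg(k)$.}

\head{Theorem 2'.} {\em $\eta_{\mu\boxtimes\nu}=\eta_\mu\boxedstar\eta_\nu$
for all $\mu,\nu\in\Dalg(k)$.}

\bigskip

The proof of Theorem 1 in \cite{BN08} builds an operator model for Boolean
convolution powers, and relies on the positivity of free and Boolean products.
A shorter route has since become standard. One shows that both sets in $1^o$
consist of the conditionally positive series of exponential growth, by
computing cumulants of operators on a full Fock space
\cite[Lecture 13]{NS06} and on a Boolean Fock space \cite{A09}; see
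\cite{PV13,BPV12,JL20} for operator-valued versions. We use the same
description of the two sets, but obtain it from the identities (3.1) and
(3.2), each checked by asking where a cut can fall in a product. No Fock space
or product of states is needed. Operators appear only in the GNS construction
that translates the definition of $\Dc(k)$.

The proof of Theorem 2 in \cite{BN08} rests on a unique-maximum property of
Kreweras complements for a partial order $\ll$ on non-crossing partitions. The
later approach of F\'evrier, Mastnak, Nica and Szpojankowski \cite{FMNS20}
extends that property to coloured partitions, deduces a description of
freeness by Boolean cumulants (see also \cite{JL20}), and expands cumulants
with products as entries. These steps are all absent here. We write down one
pair of equations, (5.2), and two rearrangements of it show that $\eta$ and
$R$ obey the same multiplication rule. The Kreweras formula for the free
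cumulants of a product is not used either. The origins of individual
ingredients are recorded in Remarks 4.4 and 5.4.

Section 2 lists the textbook facts that we assume and introduces insertion.
Section 3 treats positivity, and Section 4 proves Theorems 1 and 1'. Section
5, which depends only on Section 2, proves Theorems 2 and 2'.

\sect{2. $R$, $\eta$ and insertion, in the algebraic framework}

\head{2.1 Remark} {\em (review of $M$, $R$ and $\eta$).}

$1^o$ For a word $w=i_1\cdots i_n$ put $|w|=n$ and
$z_w=z_{i_1}\cdots z_{i_n}$, with $z_\emptyset=1$, and define $X_w$ likewise.
Series are written $f=\sum_w f_wz_w$. Limits and continuity always refer to
coefficientwise convergence. For $\mu\in\Dalg(k)$, the series $m_\mu$,
$M_\mu$ and $\eta_\mu$ are defined by
\[
m_\mu=\sum_w\mu(X_w)z_w=1+M_\mu=(1-\eta_\mu)^{-1}. \tag{2.1}
\]

$2^o$ Let $NC(n)$ be the set of non-crossing partitions of $\{1,\ldots,n\}$.
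For $\pi\in NC(n)$ and $|w|=n$ put $f_{w;\pi}=\prod_{V\in\pi}f_{w|V}$, where
$w|V$ is the subword in the positions $V$. The $R$-transform is determined by
either of the equivalent formulas
\[
(M_\mu)_w=\sum_{\pi\in NC(n)}(R_\mu)_{w;\pi},\qquad
(R_\mu)_w=\sum_{\pi\in NC(n)}c_\pi\,(M_\mu)_{w;\pi}. \tag{2.2}
\]
The $c_\pi$ are values of the M\"obius function, and both $|c_\pi|$ and the
cardinality of $NC(n)$ are at most $4^n$ \cite[Lectures 9--11]{NS06}.

$3^o$ The coefficients of $R$ are the free cumulants. A free cumulant vanishes
if its entries are drawn from two free families and both families occur
\cite[Theorem 11.16]{NS06}.

$4^o$ A partition in $NC(n)$ is {\bf irreducible} if $1$ and $n$ lie in the
same block, called its outer block. (This is the condition $\pi\ll1_n$ of
\cite{BN08}.) We use two evident decompositions.

(a) A non-crossing partition is uniquely a concatenation of irreducible ones:
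cut after the last element of the block of $1$, and repeat.

(b) An irreducible partition amounts to its outer block together with an
arbitrary non-crossing partition of each gap between consecutive elements of
that block.

\head{2.2 Definition} {\em (insertion).} Let $f\in\ser$, and let $u$ be any
series, possibly involving further non-commuting indeterminates. We put
\[
f[u]=\sum_{n\geq1}\ \sum_{i_1,\ldots,i_n}
f_{i_1\cdots i_n}\,z_{i_1}u\,z_{i_2}u\cdots u\,z_{i_n}.
\]
This is linear in $f$ and continuous in $(f,u)$, and $f[1]=f$.

\head{2.3 Remark} {\em (recursive equations).} The terms of $f[u]$ of degree
$\leq n$ involve only the terms of $f$ of degree $\leq n$ and the terms of $u$
of degree $<n$. Consider an equation, or a system, $U=\Psi(U)$ for series
without constant term. Suppose that the terms of $\Psi(U)$ of degree $\leq n$
depend only on those of $U$ of degree $<n$. By induction on the degree there
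is exactly one solution, and it is the limit of the iterates $\Psi^r(0)$. This
applies to the equations below, where the unknowns occur on the right only
inside brackets.

\head{2.4 Proposition.} Let $\mu\in\Dalg(k)$.

$1^o$ Formula (1.2) holds for $f=R_\mu$, and
\[
\eta_\mu=R_\mu[m_\mu]. \tag{2.3}
\]

$2^o$ For any series $u$, the unique solution without constant term of
\[
A=R_\mu\bigl[u(1-Au)^{-1}\bigr] \tag{2.4}
\]
is $A=\eta_\mu[u]$.

\pf $1^o$ Let $h$ be the series whose coefficients are the sums in (1.2).
Decomposition (a) gives $m_\mu=\sum_{r\geq0}h^r$, so $h=\eta_\mu$.
Decomposition (b) gives $h=R_\mu[m_\mu]$.

$2^o$ Insert $u$ between neighbouring letters on both sides of
$\eta_\mu=R_\mu[\sum_{r\geq0}\eta_\mu^r]$. A gap that held $\eta_\mu^r$ now
holds $u(\eta_\mu[u]u)^r$. Summing over $r$ shows that $\eta_\mu[u]$ solves
(2.4). Uniqueness follows from Remark 2.3.\QED

\medskip

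Multiplying (2.3) on the right by $m_\mu$ gives the familiar functional
equation
\[
R_\mu(z_1m_\mu,\ldots,z_km_\mu)=m_\mu-1 \tag{2.5}
\]
of \cite[Lecture 16]{NS06}. A proof of (1.2) by generating series also appears
in \cite{AHLV15}.

\sect{3. $\Dc(k)$, and positivity of series}

Call $\mu$ {\bf positive} if $\mu(P^*P)\geq0$ for every polynomial $P$, where
$X_i^*=X_i$. Call $f\in\ser$ {\bf bounded} if $|f_w|\leq\gamma^{|w|}$ for some
$\gamma>0$ and all $w$. The first lemma is standard. It is also in
\cite{BN08}, and we include the usual argument.

\head{3.1 Lemma.} Let $\mu\in\Dalg(k)$.

$1^o$ If one of $M_\mu,R_\mu,\eta_\mu$ is bounded, then all three are.

$2^o$ $\mu\in\Dc(k)$ if and only if $\mu$ is positive and $M_\mu$ is bounded.

\pf $1^o$ Use (2.2) and the expansions $M=\sum_{r\geq1}\eta^r$ and
$\eta=-\sum_{r\geq1}(-M)^r$. Each writes a coefficient of degree $n$ as a sum
of at most $4^n$ products of coefficients of total degree $n$, with weights of
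modulus at most $4^n$. So it suffices to replace $\gamma$ by $16\gamma$ at
each passage.

$2^o$ Necessity is clear. Conversely, put $\|P\|=\mu(P^*P)^{1/2}$. Fix $i$ and
$P$, and let $a_n=\|X_i^nP\|$. Boundedness gives $a_n\leq C\gamma^n$ with $C$
independent of $n$, and Cauchy--Schwarz gives $a_n^2\leq a_0a_{2n}$. By
induction $a_1^n\leq a_0^{n-1}a_n$ for $n=2,4,8,\ldots$, and taking $n$th roots
yields $a_1\leq\gamma a_0$. Thus left multiplication by $X_i$ defines a bounded
selfadjoint operator on the Hilbert space associated with $\|\cdot\|$. In the
vector state of $1$ these operators have distribution $\mu$.\QED

\head{3.2 Definition} {\em (kernels and cuts).}

$1^o$ Adjoin one more indeterminate $\bullet$, and let $*$ reverse monomials
and conjugate coefficients. A {\bf kernel} is a series
$K=\sum_{v,w}K_{v,w}\,z_v^*\bullet z_w$. We write $K\geq0$ if all finite
principal submatrices of $[K_{v,w}]$ are positive semidefinite.

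Such kernels form a closed convex cone containing $p^*\bullet p$ for every
series $p$ in $z_1,\ldots,z_k$. Conversely, every $K\geq0$ is a limit of
finite sums of kernels $p^*\bullet p$: truncate its matrix and split the
result into positive matrices of rank one. If $K_{\emptyset,\emptyset}=0$,
these $p$ have no constant term. Since
$q^*(p^*\bullet p)q=(pq)^*\bullet(pq)$, we see that $K\geq0$ implies
$q^*Kq\geq0$ for every series $q$ in $z_1,\ldots,z_k$.

$2^o$ Cutting each monomial of $f$ at all places, or at all interior places,
gives the kernels
\[
\Delta f=\sum_{v,w}f_{vw}\,z_v\bullet z_w,\qquad
\Delta_0f=\sum_{v,w\neq\emptyset}f_{vw}\,z_v\bullet z_w.
\]
The matrix of $\Delta m_\mu$ is $[\mu(X_v^*X_w)]$. Hence $\mu$ is positive if
and only if $\Delta m_\mu\geq0$, and in that case $m_\mu^*=m_\mu$.

$3^o$ The {\bf conditionally positive} series form the closed convex cone
\[
\cC=\{f\in\ser\mid f^*=f,\ \Delta_0f\geq0\}.
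\]

\head{3.3 Proposition.} Let $\mu\in\Dalg(k)$.

$1^o$ $\mu$ is positive if and only if $\eta_\mu\in\cC$.

$2^o$ If $\mu$ is positive and $f\in\cC$, then $f[m_\mu]\in\cC$.

\pf Write $m=m_\mu$ and $\eta=\eta_\mu$.

$1^o$ A cut of a monomial in the product $\eta^r$ falls either at one of the
$r+1$ places before, between or after the factors, or in the interior of one
factor. Summing over $r\geq0$ gives
\[
\Delta m=m\,(\bullet+\Delta_0\eta)\,m. \tag{3.1}
\]
Either condition in $1^o$ implies that both $m$ and $\eta$ are selfadjoint. As
$m$ is invertible, $\Delta m\geq0$ is then equivalent to
$\bullet+\Delta_0\eta\geq0$. This is equivalent to $\Delta_0\eta\geq0$, because
the matrix of $\bullet$ is a single $1$ at $(\emptyset,\emptyset)$, while that
of $\Delta_0\eta$ is supported on pairs of non-empty words.

$2^o$ Since $m^*=m$, we have $p^*[m]=p[m]^*$ for all $p\in\ser$. In particular
$f[m]$ is selfadjoint. An interior cut of a monomial in
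$z_{i_1}m\,z_{i_2}\cdots m\,z_{i_n}$ is a cut, interior or not, of exactly one
of the factors $m$. Therefore
\[
\Delta_0(f[m])=\sum_{v,w\neq\emptyset}f_{vw}\ z_v[m]\,(\Delta m)\,z_w[m].
\tag{3.2}
\]
This is the image of $\Delta_0f$ under the continuous linear map
$z_v\bullet z_w\mapsto z_v[m](\Delta m)z_w[m]$. For $p\in\ser$ that map sends
$p^*\bullet p$ to $p[m]^*(\Delta m)p[m]\geq0$. As $\Delta_0f$ is a limit of
sums of such kernels $p^*\bullet p$, its image is $\geq0$.\QED

\sect{4. Proofs of Theorems 1 and 1'}

\head{4.1 Proposition.} For $f\in\ser$ the following are equivalent:
\begin{center}
(1) $f\in\Ec(k)$;\qquad (2) $f$ is bounded and $f\in\cC$;\qquad
(3) $f\in\Rid(k)$.
\end{center}

\pf Lemma 3.1 and Proposition 3.3.1 give (1) $\Leftrightarrow$ (2). Define
$\nu_N\in\Dalg(k)$ by $R_{\nu_N}=f/N$. Condition (3) says that
$\nu_N\in\Dc(k)$ for all $N\geq1$.

(2) $\Rightarrow$ (3). Since $f/N$ also satisfies (2), it is enough to treat
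$\nu=\nu_1$. By (2.3), $\eta_\nu$ is the fixed point of
\[
\Psi(h)=f\bigl[(1-h)^{-1}\bigr].
\]
The two parts of Proposition 3.3 show that $\Psi(\cC)\subseteq\cC$. Hence
$\eta_\nu=\lim_r\Psi^r(0)\in\cC$, so $\nu$ is positive. By Lemma 3.1 it lies
in $\Dc(k)$.

(3) $\Rightarrow$ (2). The series $f=R_{\nu_1}$ is bounded by Lemma 3.1. By
(2.3) and Proposition 3.3.1, $f[m_{\nu_N}]=N\eta_{\nu_N}\in\cC$. Since
$m_{\nu_N}\to1$ by (2.2), we get $f=f[1]\in\cC$.\QED

\head{4.2 Lemma.} Let $\mu_N\in\Dalg(k)$ and $p_N\to\infty$. If one of the
sequences $p_NR_{\mu_N}$ and $p_N\eta_{\mu_N}$ converges, then both do, and
the limits agree.

\pf Either hypothesis gives $m_{\mu_N}\to1$. Fix $n$ and discard terms of
degree $>n$. The maps $T_N:f\mapsto f[m_{\mu_N}]$ are then linear operators on
a finite-dimensional space, and they tend to the identity. So they are
eventually invertible, and $T_N^{-1}$ also tends to the identity. Finally,
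$p_N\eta_{\mu_N}=T_N(p_NR_{\mu_N})$ by (2.3).\QED

\head{4.3 Remark} {\em (proofs of Theorems 1 and 1').}

(a) Proposition 4.1 gives $\Rid(k)=\Ec(k)$. The two assertions of bijectivity
follow from this and (1.1). Formula (1.2) was proved in Proposition 2.4.

(b) By (2.1) and (2.2), convergence in moments is equivalent to convergence of
$R$-transforms, and also to convergence of $\eta$-series. The two conditions
in Theorem 1' therefore read $p_NR_{\mu_N}\to R_\nu\in\Rid(k)$ and
$p_N\eta_{\mu_N}\to\eta_\mu\in\Ec(k)$. By Lemma 4.2 and (a) they are
equivalent, and they force $R_\nu=\eta_\mu$, that is, $\nu=\bB(\mu)$.

(c) Let $k=1$. The bijection $\Lambda$ of \cite[Section 6]{BP99} is
characterized as follows: for probability measures $\mu_N$, if
$\mu_N^{\uplus p_N}\to\mu$ weakly, then $\mu_N^{\boxplus p_N}\to\Lambda(\mu)$
weakly. Given $\mu\in\Dc(1)$, define $\mu_N$ by $\eta_{\mu_N}=\eta_\mu/N$.
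Then $\mu_N\in\Dc(1)$ by Proposition 4.1, and $\mu_N^{\uplus N}=\mu$. By (b),
$\mu_N^{\boxplus N}\to\bB(\mu)$ in moments. The limit has compact support, so
the convergence is also weak, and $\Lambda(\mu)=\bB(\mu)$.

\head{4.4 Remark} {\em (sources).} Both statements of Proposition 3.3 are
known through operator models. For the first see \cite{A09,PV13,JL20}. The
second is Theorem 6 of Anshelevich \cite{A10} (arXiv numbering), where (2.3)
is also noted in the form $\Phi[\rho,\rho]=\rho$. The point here is that (3.1)
and (3.2) prove them directly, and that iterating them makes the full Fock
space unnecessary. Formula (3.1) is a non-commutative form of the classical
Schur complement step for Hankel matrices, written in the language of formal
kernels (see \cite{KV06}). The iteration is in the spirit of Lenczewski's
approximation of free convolution by orthogonal convolutions \cite{L07}. The
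passage to the limit in (3) $\Rightarrow$ (2) is the usual one.

\sect{5. Proofs of Theorems 2 and 2'}

\head{5.1 Definition.} We work with series in $2k$ non-commuting
indeterminates $s_1,\ldots,s_k$, $t_1,\ldots,t_k$. For $f\in\ser$, let $f^s$
and $f^t$ be its copies in the letters $s_i$ and $t_i$.

$1^o$ For $f,g\in\ser$ put $f\diamond g=UV$, where $(U,V)$ is the unique
solution, given by Remark 2.3, of
\[
U=f^s[V],\qquad V=g^t[U]. \tag{5.1}
\]

$2^o$ Let $(x_i)$ and $(y_j)$ be free $k$-tuples with distributions $\mu$ and
$\nu$ in a non-commutative probability space $(\mathcal M,\varphi)$. Let
$\lambda(\mu,\nu)\in\Dalg(k^2)$ be the joint distribution of all the products
$x_iy_j$. Its series have $k^2$ indeterminates $z_{ij}$. We regard them as
series in the $s_i$ and $t_j$ through the embedding $z_{ij}=s_it_j$.

\head{5.2 Proposition.} For $\mu,\nu\in\Dalg(k)$ and
$\lambda=\lambda(\mu,\nu)$ we have
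\[
\eta_\lambda=\eta_\mu\diamond\eta_\nu
\qquad\mbox{and}\qquad
R_\lambda=R_\mu\diamond R_\nu.
\]

\pf Put $m=m_\lambda$. Consider monomials $W$ in which letters $s$ and letters
$t$ alternate. Let $\varphi(W)$ be the moment obtained on replacing $s_i,t_j$
by $x_i,y_j$. By (2.2) and the vanishing of mixed cumulants, $\varphi(W)$ is a
sum over the non-crossing partitions of the letters of $W$ in which no block
contains both an $s$ and a $t$. Each block contributes a coefficient of
$R_\mu^s$ or of $R_\nu^t$ as a factor. Let $\beta(W)$ be the part of this sum
that comes from irreducible partitions. It vanishes unless $W$ begins and ends
with letters of the same kind. Put
\[
A=\sum_{W=s\cdots s}\beta(W)\,W,\qquad B=\sum_{W=t\cdots t}\beta(W)\,W,
\]
where monomials of one letter are included.

In decomposition (a) of Remark 2.1, the irreducible pieces are alternately of
the shapes $s\cdots s$ and $t\cdots t$. Hence
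\[
m=1+\sum_{W=s\cdots t}\varphi(W)W=(1-AB)^{-1},
\]
\[
\sum_{W=s\cdots s}\varphi(W)W=mA,\qquad
\sum_{W=t\cdots t}\varphi(W)W=Bm.
\]
In particular $\eta_\lambda=AB$. The gaps of an outer block of letters $s$ are
arbitrary alternating monomials of shape $t\cdots t$, and vice versa. So
decomposition (b) gives
\[
A=R_\mu^s[Bm],\qquad B=R_\nu^t[mA]. \tag{5.2}
\]
Both assertions are read off from these two equations.

\medskip

{\em The formula for $\eta$.} We have $Bm=B(1-AB)^{-1}$ and
$mA=A(1-BA)^{-1}$. Thus the equations (5.2) are two instances of (2.4), with
$u=B$ and $u=A$ respectively. Proposition 2.4.2 turns them into
\[
A=\eta_\mu^s[B],\qquad B=\eta_\nu^t[A]. \tag{5.3}
\]
Therefore $\eta_\mu\diamond\eta_\nu=AB=\eta_\lambda$.

\medskip

{\em The formula for $R$.} Let $\sigma$ be the substitution homomorphism
$s_i\mapsto s_i$, $t_j\mapsto t_jm$. It preserves the lowest-degree part of a
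series, so it is injective. Let $(U,V)$ solve (5.1) for $f=R_\mu$ and
$g=R_\nu$. Applying $\sigma$ gives
\[
\sigma(U)=R_\mu^s[\sigma(V)],\qquad \sigma(V)=R_\nu^t[m\,\sigma(U)]\,m.
\]
By (5.2), the pair $(A,Bm)$ satisfies the same recursive system as
$(\sigma(U),\sigma(V))$, so the two pairs coincide. Since
$\sigma(z_{ij})=z_{ij}m$, equation (2.5) for $\lambda$ yields
\[
\sigma(UV)=ABm=m-1=\sigma(R_\lambda).
\]
Therefore $R_\mu\diamond R_\nu=UV=R_\lambda$.\QED

\head{5.3 Remark} {\em (proofs of Theorems 2 and 2').} Apply the first formula
of Proposition 5.2 to $\mu,\nu$, and the second to $\bB(\mu),\bB(\nu)$:
\[
\eta_{\lambda(\mu,\nu)}=\eta_\mu\diamond\eta_\nu
=R_{\bB(\mu)}\diamond R_{\bB(\nu)}=R_{\lambda(\bB(\mu),\bB(\nu))}.
\]
By (2.1) and (2.2), setting $z_{ij}=0$ for $i\neq j$ and $z_{ii}=z_i$ turns the
series $\eta$ and $R$ of the tuple $(x_iy_j)$ into those of the subtuple
$(x_iy_i)$. Thus
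\[
\eta_{\mu\boxtimes\nu}=R_{\bB(\mu)\boxtimes\bB(\nu)}.
\]
The left side is $R_{\bB(\mu\boxtimes\nu)}$ by (1.1), which proves Theorem 2.
The right side is $\eta_\mu\boxedstar\eta_\nu$ by (1.3) and (1.1), which proves
Theorem 2'.

\head{5.4 Remark} {\em (sources).} The alternating moment series $mA$ and $Bm$
were used to prove multiplicativity of the $S$-transform by Raj Rao and
Speicher \cite{RS07}, whose equations correspond to (5.2) for $k=1$. See
\cite{S22} for a short operator-valued proof of that multiplicativity, and
\cite{EG21} for a fixed point description of the free cumulants of a product.
For $k=1$, Lehner and Szpojankowski \cite{LS21} identified $A$ and $B$, up to
normalization, with the multiplicative subordination functions. The equations
(5.3) are then a formal version of the subordination equations of \cite{BB07}.
What shortens the proof of Theorem 2 is that the insertion identity (2.4)
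leads from (5.2) to (5.3) in one step, for every $k$ and with no assumption on
first moments.

\end{document}
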